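\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=1.3in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\CFK}{\mathcal{CFK}}
\newcommand{\ve}[1]{\mathbf{#1}}
\newcommand{\veps}{\varepsilon}
\renewcommand{\d}{\partial}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ev}{ev}
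\DeclareMathOperator{\id}{id}

\title{L-space satellites and the geography of $\Upsilon$ and $V_i$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which functions occur as the Upsilon invariant of a knot in $S^3$. We also determine which sequences occur as the invariants $V_i$, and hence which $d$-invariants occur for surgeries on knots. In both cases the known restrictions are the only ones. Moreover, apart from its initial slope, $\Upsilon$ is completely independent of the local equivalence class of the knot Floer complex modulo any fixed power of $U$. In particular, there are topologically slice knots with $\veps=0$ and $\Upsilon\neq 0$. This settles a question left open by Ozsv\'ath, Stipsicz and Szab\'o. The main step is to compute the local equivalence classes of a two-parameter family of satellite knots, starting from the L-space satellite formula of Chen, Zemke and Zhou.
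\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the concordance invariants which are built from the full knot Floer complex, and the values they can take. Let $\bF=\Z/2$, $R=\bF[W,Z]$ and $U=WZ$. Knot Floer homology \cite{OSKnots,Ras} assigns to a knot $K\subset S^3$ a finitely generated, free, bigraded complex $\CFK(K)$ over $R$. Its local equivalence class depends only on the concordance class of $K$.

The numerical invariants of this class are of two kinds. The invariants $\tau$ \cite{OSTau}, $\veps$ \cite{HomEps} and $\varphi_j$ \cite{DHST} can be read from the quotient $\CFK(K)/U$. This quotient is encoded by an immersed multicurve \cite{HRW}, and its local equivalence class by one distinguished component \cite{HW}. On the other hand, the function $\Upsilon_K$ of Ozsv\'ath, Stipsicz and Szab\'o \cite{OSS} and the integers $V_i(K)$ \cite{Ras,NiWu} are defined using the whole complex. This suggests two questions. Which values do the invariants of the second kind take? Do they detect anything that the distinguished curve misses?

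To our knowledge, both questions have been open. Ozsv\'ath, Stipsicz and Szab\'o gave an abstract complex with $\veps=0$ and $\Upsilon\neq0$, but no knot with this property was known; see \cite[Section~9]{OSS} and the survey \cite{HomSurvey}. (A knot with $\Upsilon=0$ and $\veps\ne 0$ was found by Hom \cite{HomNote}.) One difficulty is that the usual methods for satellites \cite{HW,CH} compute only the quotient by $U$. Chen, Zemke and Zhou \cite{CZZ} removed this difficulty for L-space patterns, and applied their formula to $\tau$ in \cite{CZZApp}. We use their formula to answer both questions.

\subsection{The geography of $\Upsilon$}

Write $\Delta f'(t)$ for the jump in the slope of a piecewise linear function $f$ at $t$.

\begin{define}
A continuous function $f\colon[0,2]\to\R$ with finitely many linear pieces is \emph{admissible} if $f(0)=0$, $f(t)=f(2-t)$, all slopes of $f$ are integers, and $\frac t2\Delta f'(t)\in\Z$ for all $t\in(0,2)$.
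\end{define}

By \cite[Section~1]{OSS}, the function $\Upsilon_K$ is admissible, is additive under connected sum, and has initial slope $-\tau(K)$. We prove the converse.

\begin{thm}\label{thm:upsilon}
A function is the Upsilon invariant of a knot in $S^3$ if and only if it is admissible. The knot can be chosen to have Alexander polynomial $1$.
\end{thm}

We can also prescribe the local equivalence class modulo any power of $U$ (see Definition~\ref{def:modU}) at the same time.

\begin{thm}\label{thm:independence}
Let $K$ be a knot, let $r\ge1$, and let $f$ be an admissible function with $f'(0)=-\tau(K)$. Then there is a knot $K'$ such that
\begin{enumerate}
\item $\Upsilon_{K'}=f$;
\item $K'$ is locally equivalent to $K$ modulo $U^r$;
\item $K'$ is topologically concordant to $K$ and has the same Alexander polynomial.
\end{enumerate}
\end{thm}

Thus the identity $\Upsilon_K'(0)=-\tau(K)$ is the only relation between $\Upsilon$ and the distinguished immersed curve.

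\begin{cor}\label{cor:summand}
There are knots with $\veps=0$ and $\Upsilon\neq0$. In fact, the smooth concordance group has a $\Z^\infty$ direct summand which consists of topologically slice knots with $\veps=0$, and on which $\Upsilon$ is injective.
\end{cor}

\subsection{The geography of $V_i$}

The integers $V_0(K),V_1(K),\dots$ are nonnegative, vanish for large $i$, and satisfy $V_i-1\le V_{i+1}\le V_i$. By work of Ni and Wu \cite{NiWu}, they carry the same information as the $d$-invariants of the positive surgeries on $K$. Again, there are no further restrictions.

\begin{thm}\label{thm:V}
Let $(a_i)_{i\ge0}$ be a sequence of nonnegative integers which is eventually zero and satisfies $a_i-1\le a_{i+1}\le a_i$. Then there is a knot $K\subset S^3$ with $V_i(K)=a_i$ for all $i\ge0$.
\end{thm}

\subsection{Satellites with winding number zero}

Our examples use a family of patterns $P_N$, $N\ge1$, with winding number zero. They come from two-bridge L-space links studied by Y.~Liu \cite{LiuY}, and $P_1$ is the Whitehead pattern. Given integers $0<2k<N$, define $j$ and $n$ by
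\begin{equation}\label{eq:parameters}
\binom j2<k\le\binom{j+1}2,\qquad n=\binom{j+1}2+\binom{N+1}2-2k,
\end{equation}
and put
\[
K_{N,k}=T_{2,2n+1}\,\#\,{-T_{N+j,N+j+1}},\qquad S_{N,k}=P_N(K_{N,k}).
\]
All satellites in this paper are untwisted. Let $X_{N,k}$ be the free complex with generators $\ve x,\ve d,\ve b_0,\dots,\ve b_N,\ve c_1,\dots,\ve c_N$, where $\ve x$ has bigrading $(0,0)$, and with differential
\begin{equation}\label{eq:X}
\d\ve x=U^k\ve d,\qquad \d\ve b_i=W^iZ^{N-i}\ve d,\qquad \d\ve c_i=W\ve b_{i-1}+Z\ve b_i.
\end{equation}
Like the abstract example of \cite{OSS}, it is built from one generator and a locally acyclic complex, which interact only through diagonal arrows. Our main computation realizes it by a knot.

\begin{thm}\label{thm:main}
The knot $S_{N,k}$ has Alexander polynomial $1$, and $\CFK(S_{N,k})$ is locally equivalent to $X_{N,k}$. Consequently $S_{N,k}$ is locally trivial modulo $U^k$, and
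\[
\Upsilon_{S_{N,k}}(t)=-\max(Nt-2k,\,0)\qquad\text{for }0\le t\le1.
\]
\end{thm}

Here is the idea of the proof. We show that $\CFK(P_N(K))$ is the fiber of a map from $R$ to a finite dimensional complex $\cQ$. It is therefore governed by a single homology class $q$ of $\cQ$. For Whitehead doubles, the question of whether this class vanishes is decided by $\tau(K)$; compare Hedden \cite{Hedden} and Feller, Park and Ray \cite{FPR}. For larger $N$, the class $q$ can be nonzero and divisible by $U$, and then it is invisible modulo $U$. Our companions, which have $\tau<0$ and $V_0>0$, are chosen to make this happen. Differences of L-space knots were used in a related way by Hom and Wu \cite{HomWu} to separate $\nu^+$ from $\tau$.

For Theorem~\ref{thm:V}, we first use a lattice construction to find a sum of torus knots whose $V_i$ agree with $a_i$ in the relevant range, up to a large additive constant. We then remove the constant using another satellite with pattern $P_N$.

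Our results on independence concern local equivalence classes, and they do not answer the following.

\begin{question}
Are there two knots whose entire complexes modulo $U$ are homotopy equivalent, but whose Upsilon invariants differ? Can the knot in Theorem~\ref{thm:V} always be chosen with $\veps=0$?
\end{question}

\section{Algebraic background}

\subsection{Local equivalence}

All complexes over $R$ carry a bigrading $(\gr_w,\gr_z)$, in which $W$, $Z$ and $\d$ have bigradings $(-2,0)$, $(0,-2)$ and $(-1,-1)$. The Alexander grading is $A=(\gr_w-\gr_z)/2$. A monomial $W^aZ^b$ has Alexander grading $b-a$, and we call $a+b$ its \emph{degree}. We put $\frm=(W,Z)$.

The symbol $\simeq$ denotes isomorphism in the derived category. Since $R$ has finite global dimension, any morphism in the derived category whose source is a complex of free modules is represented by a chain map.

A complex $C$ is \emph{knot-like} if $H_*(C)$ is finitely generated and becomes isomorphic, as a bigraded module, to $R[W^{-1}]$ after inverting $W$ and to $R[Z^{-1}]$ after inverting $Z$. The torsion submodule of $H_*(C)$ is then finite dimensional. The complex $\CFK(K)$ is knot-like. Connected sum corresponds to tensor product, and $-K$ corresponds to the dual complex. A \emph{local map} is a grading preserving morphism which becomes an isomorphism after inverting $W$, and also after inverting $Z$. Two knot-like complexes are \emph{locally equivalent} if there are local maps in both directions.

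For $i\ge0$, the integer $V_i(C)$ is the least $d$ such that $H_*(C)$ has a non-torsion class in the bigrading of $U^dZ^i$. To define $\Upsilon_C(t)$ for a free complex $C$, substitute $W=\theta^{2-t}$ and $Z=\theta^t$, where we allow all nonnegative real powers of the variable $\theta$. The resulting complex is graded by $\gr_w-tA$, and $\theta$ has grading $-1$. Then $\Upsilon_C(t)$ is the largest grading of a homogeneous non-torsion homology class. Both $V_i$ and $\Upsilon$ are invariants of local equivalence.

\begin{define}\label{def:modU}
Knots $K$ and $K'$ are \emph{locally equivalent modulo $U^r$} if there are grading preserving chain maps in both directions between $\CFK(K)/U^r$ and $\CFK(K')/U^r$ which become homotopy equivalences after inverting $W$, and also after inverting $Z$. If $K'$ is the unknot, we say that $K$ is \emph{locally trivial modulo $U^r$}.
\end{define}

This relation is compatible with connected sums and mirrors. Knots which are locally equivalent modulo $U$ have the same standard complex \cite{DHST}, and hence the same $\tau$, $\veps$, $\varphi_j$ and distinguished curve.

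\subsection{Staircase complexes}

Let $I\subset R$ be a monomial ideal of finite codimension. List its minimal generators $\gamma_0,\dots,\gamma_p$ by increasing exponent of $W$, and put $\rho_i=\operatorname{lcm}(\gamma_{i-1},\gamma_i)$. The \emph{staircase} $\cS(I)$ is the free resolution of $I$ with generators $\ve x_0,\dots,\ve x_p$ in homological degree $0$, generators $\ve y_1,\dots,\ve y_p$ in homological degree $1$, and
\[
\d\ve y_i=\frac{\rho_i}{\gamma_{i-1}}\ve x_{i-1}+\frac{\rho_i}{\gamma_i}\ve x_i.
\]
The \emph{augmentation} $\cS(I)\to I$ sends $\ve x_i$ to $\gamma_i$ and $\ve y_i$ to $0$. By \cite{OSLens}, positive torus knots have staircase complexes. The ideal of $T_{2,2n+1}$ is $\frm^n$. The ideal $\mathfrak a_m$ of $T_{m,m+1}$ has
\begin{equation}\label{eq:torus}
\gamma_i=W^{\binom{i+1}2}Z^{\binom{m-i}2}\quad(0\le i<m),\qquad
\rho_i=W^{\binom{i+1}2}Z^{\binom{m-i+1}2}\quad(0<i<m).
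\end{equation}

\subsection{Fibers}

Let $Q$ be a complex with finite dimensional homology, and let $q\in Q$ be a cycle of bigrading $(0,0)$. Define
\[
\Fib(Q,q)=R\,\ve x\oplus Q[-1,-1],\qquad \d\ve x=q,
\]
where $\ve x$ has bigrading $(0,0)$ and the brackets denote a shift of bigrading. The projection onto $R\,\ve x$ is a local map, so this complex is knot-like. For example, $\Fib(R/I,1)\simeq I$.

\begin{lem}\label{lem:fib}
\leavevmode
\begin{enumerate}
\item If $f\colon Q\to Q'$ is a grading preserving chain map and $f(q)$ is homologous to $q'$, then there is a local map $\Fib(Q,q)\to\Fib(Q',q')$.
\item $V_i(\Fib(Q,q))$ is the least $d\geq 0$ such that $U^dZ^iq$ is a boundary.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), write $f(q)+q'=\d y$ with $y$ homogeneous. Send $\ve x$ to $\ve x+y$, and use $f$ on $Q$. For (2), note that a cycle is non-torsion exactly when its coefficient of $\ve x$ is nonzero.
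\end{proof}

The generators $\ve d,\ve b_i,\ve c_i$ in Equation~\eqref{eq:X} form a free resolution of $R/\frm^N$. Hence
\begin{equation}\label{eq:Xfib}
X_{N,k}\simeq\Fib(R/\frm^N,\,U^k),
\end{equation}
where $R/\frm^N$ is shifted so that $U^k$ has bigrading $(0,0)$.

\begin{lem}\label{lem:X}
Suppose that $\CFK(K)$ is locally equivalent to $X_{N,k}$. Then $K$ is locally trivial modulo $U^k$, and $\Upsilon_K(t)=-\max(Nt-2k,0)$ for $0\le t\le1$. Furthermore $V_i(K)=V_i(\frm^{N-2k})$ for all $i\geq 0$.
\end{lem}

\begin{proof}
Modulo $U^k$, the generator $\ve x$ spans a direct summand of $X_{N,k}$. The complementary summand becomes contractible after inverting $W$ or $Z$. This gives the first claim.

After the substitution defining $\Upsilon(t)$, a homogeneous cycle is non-torsion exactly when its coefficient of $\ve x$ is nonzero. If this coefficient is $\theta^a$, the cycle has grading $-a$. Such a cycle exists if and only if $a\ge0$ and $\theta^{a+2k}$ lies in the ideal generated by the elements $\theta^{i(2-t)+(N-i)t}$. For $t\le1$, this ideal is $(\theta^{Nt})$. This proves the second claim. The last claim follows from Lemma~\ref{lem:fib}(2), since a monomial $\mu$ satisfies $U^k\mu\in\frm^N$ exactly when $\deg\mu\ge N-2k$.
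\end{proof}

\section{L-space satellites with winding number zero}

\subsection{The patterns $P_N$}

Let $L_N$ be the two-bridge link $b(4N^2+4N,-2N-1)$, in the notation of \cite{LiuY}. It is an L-space link by \cite[Theorem~3.8]{LiuY}. Its components are unknots with linking number zero, and its Alexander polynomial is
\begin{equation}\label{eq:Alex}
\Delta_{L_N}(t_1,t_2)=\pm\sum_{|i+\frac12|+|j+\frac12|\le N}(-1)^{i+j}\,t_1^{i+\frac12}t_2^{j+\frac12};
\end{equation}
see \cite{LiuY,LiuB}. Let $P_N$ be the second component, viewed in the solid torus complementary to the first. Every satellite $P_N(K)$ has Alexander polynomial $1$, because $P_N$ is unknotted and has winding number zero.

The $H$-function of $L_N$ is known \cite{LiuB}. We include the short calculation.

\begin{lem}\label{lem:H}
Put $\eta(d)=\max(0,\lceil(N-d)/2\rceil)$. Then
\[
H_{L_N}(t,s)=\max(-t,0)+\max(-s,0)+\eta(|t|+|s|).
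\]
\end{lem}

\begin{proof}
We use the formula of Gorsky and N\'emethi \cite{GN}, recalled in \cite[Section~4.2]{CZZ}. It says that $H_{L_N}(t,s)-\max(-t,0)-\max(-s,0)$ vanishes when $t$ or $s$ is large, and that its mixed second differences are the coefficients of Equation~\eqref{eq:Alex}, up to one overall sign.

The corners of the unit square centered at $(i+\frac12,j+\frac12)$ have $\ell^1$-norms $d-1,d,d,d+1$, where $d=|i+\frac12|+|j+\frac12|$. The quantity $\eta(d-1)-2\eta(d)+\eta(d+1)$ equals $(-1)^{N-d}$ for $d\le N$ and vanishes for $d>N$. It is the mixed difference of $\eta(|t|+|s|)$ in the first and third quadrants, where $d\equiv i+j+1\pmod 2$. It is the negative of the mixed difference in the other quadrants, where $d\equiv i+j \pmod 2$. So the two functions agree up to sign. The sign is positive because $H_{L_N}(0,0)\ge0$.
\end{proof}

In \cite[Section~5]{CZZ}, the $H$-function is used to define staircases $\cC_t$ for $t\in\Z$, together with chain maps
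\[
L_Z\colon\cC_t\to\cC_{t+1},\qquad L_W\colon\cC_{t+1}\to\cC_t,\qquad L_\sigma,L_\tau\colon\cC_t\to R.
\]
Here $R$ appears as the complex of the unknotted second component. These maps are nonzero on homology, and the induced maps are determined by their gradings. By Lemma~\ref{lem:H}, the homology of $\cC_t$ is a shifted copy of
\[
I_t=\frm^{\max(N-|t|,\,0)},
\]
and the induced maps are multiplication by the following elements:
\begin{equation}\label{eq:L}
(L_Z,L_W)=\begin{cases}(1,U)&t\ge0,\\(U,1)&t<0,\end{cases}
\qquad L_\sigma=U^{\max(-t,0)},\qquad L_\tau=U^{\max(t,0)}.
\end{equation}

\subsection{The satellite formula}

Throughout this section, $K$ is a nontrivial connected sum of torus knots and their mirrors, and $g$ is its genus. We take for $C=\CFK(K)$ the corresponding tensor product of staircases and dual staircases. Let $A_i\subset C$ be the part in Alexander grading $i$. It is a free complex over $\bF[U]$, with one basis element for each generator $x$ of $C$, namely the appropriate multiple of $x$ by a power of $W$ or of $Z$.

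Choose grading preserving chain maps $C\to R[Z^{-1}]$ and $C\to R[W^{-1}]$ which become quasi-isomorphisms after inverting $Z$ and $W$, respectively. They are unique up to homotopy. Compose the first with $\ev_v\colon(W,Z)\mapsto(U,1)$ and the second with $\ev_h\colon(W,Z)\mapsto(1,U)$. We obtain the usual chain maps $v,h\colon A_i\to\bF[U]$ of the surgery formula, which satisfy
\begin{equation}\label{eq:vh}
v(Zy)=v(y),\quad v(Wy)=Uv(y),\quad h(Wy)=h(y),\quad h(Zy)=Uh(y).
\end{equation}
The map $v$ is a quasi-isomorphism on $A_g$, and $h$ is a quasi-isomorphism on $A_{-g}$.

We now define a complex $\bX$. The indices $s,t$ lie in $\frac12+\Z$, and we abbreviate $s^\pm=s\pm\frac12$ and $t^\pm=t\pm\frac12$. Tensor products are over $\bF[U]$. The complex $\bX$ is the direct sum of
\begin{equation}\label{eq:summands}
\begin{aligned}
E_{s,t}&=\begin{cases}A_{s^+}\otimes R&t>0\\A_{s^-}\otimes R&t<0\end{cases}&&\text{for }-g<s<g,\quad -N<t<N,\\
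F_{s,t}&=A_{s^+}\otimes R&&\text{for }-g<s<g-1,\quad -N<t<N,\\
J_{s,t}&=R&&\text{for }-g<s<g,\quad -N-1<t<N,\\
M_{s,t}&=R&&\text{for }-g<s<g-1,\quad -N-1<t<N.
\end{aligned}
\end{equation}
Its differential is the sum of the differentials of the $A_i$ and the following maps. A map is omitted if its target is out of range.
\begin{itemize}
\item $\Phi^K=v\otimes1$, from $E_{s,t}$ to $J_{s,t}$ and from $F_{s,t}$ to $M_{s,t}$.
\item $\Phi^{-K}=h\otimes1$, from $E_{s,t}$ to $J_{s,t-1}$ and from $F_{s,t}$ to $M_{s,t-1}$.
\item $\Phi^\mu\colon E_{s,t}\to F_{s,t}$, equal to $\id$ for $t>0$ and to $(U^{-t^+}Z)\otimes1$ for $t<0$.
\item $\Phi^{-\mu}\colon E_{s,t}\to F_{s-1,t}$, equal to $(U^{t^-}W)\otimes1$ for $t>0$ and to $\id$ for $t<0$.
\item $\Phi^\mu=U^{\max(-t^+,0)}\colon J_{s,t}\to M_{s,t}$ and $\Phi^{-\mu}=U^{\max(t^+,0)}\colon J_{s,t}\to M_{s-1,t}$.
\end{itemize}
Equation~\eqref{eq:vh} shows that $\d^2=0$. Let $\bX'\subset\bX$ be the subcomplex consisting of all of $F_{s,t}$ and $M_{s,t}$, together with
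\[
E'_{s,t}=\bigoplus_{A(x)>s}x\otimes I_{t^-}\ \oplus\bigoplus_{A(x)<s}x\otimes I_{t^+},\qquad J'_{s,t}=I_{t^+}.
\]
Here $x$ runs over the generators of $C$, and also denotes the corresponding basis element of $A_{s^\pm}$. Since $UI_{\pm1}\subset I_0\subset I_{\pm1}$, we have
\begin{equation}\label{eq:Eprime}
E'_{s,\frac12}=A_{s^+}\otimes I_0+ZA_{s^-}\otimes I_1,\qquad
E'_{s,-\frac12}=A_{s^-}\otimes I_0+WA_{s^+}\otimes I_{-1}.
\end{equation}

The next statement is the form in which we use the main result of \cite{CZZ}.

\begin{prop}[Chen--Zemke--Zhou]\label{prop:CZZ}
After suitably shifting the bigrading of each summand, $\bX'\simeq\CFK(P_N(K))$.
\end{prop}

\begin{proof}
A bigraded model for $\CFK(P_N(K))$ is constructed in \cite[Section~9]{CZZ}. By \cite[Proposition~10.2]{CZZ}, it can be truncated to the ranges in Equation~\eqref{eq:summands}. In that model, the summands $F_{s,t}$ and $M_{s,t}$ are as above, and $J_{s,t}$ is the staircase $\cC_{t^+}$. The summand $E_{s,t}$ contains a copy of $\cC_{t^-}$ for each $x$ with $A(x)>s$, and a copy of $\cC_{t^+}$ for each $x$ with $A(x)<s$.

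Apart from the differentials of the staircases, the differential of the model has two kinds of terms. The first kind is built from powers of $U$ and the maps $L_W,L_Z,L_\sigma,L_\tau$, which preserve the homological degree of the staircases. The second kind involves homotopies which raise this degree. Therefore the augmentations define a chain map to the complex in which each staircase is replaced by its homology, each map $L$ by its induced map, and each homotopy by zero. Filter by the type $E,F,J,M$ of a summand, and then by the homological degree on $C$. Only the differentials of the staircases survive in the associated graded complex, so this chain map is a quasi-isomorphism.

It remains to identify the target. The bimodule of \cite[Section~9.2]{CZZ} which produces the summands $E_{s,t}$ has $I_{t^-}$ in each position $s<0$ and $I_{t^+}$ in each position $s>0$. By Equation~\eqref{eq:L}, it is a submodule of $\bF[W,Z]\otimes R$. The element $1\in\bF[W,Z]$ lies in position $-\frac12$ if $t>0$, and in position $\frac12$ if $t<0$. Tensoring with $C$ gives $E'_{s,t}\subset E_{s,t}$. Substituting Equation~\eqref{eq:L} into the diagrams of \cite[Section~9.3]{CZZ} gives the maps $\Phi^{\pm K}$ and $\Phi^{\pm\mu}$ listed above.
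\end{proof}

We extend the bigrading from $\bX'$ to $\bX$ by giving each copy of $R$ the same shift as the ideal that it contains.

\subsection{The class $q$}

Put $\cQ=\bX/\bX'$. This complex is finite dimensional, and involves only the quotients $\bar E_{s,t}=E_{s,t}/E'_{s,t}$ and $\bar J_{s,t}=R/I_{t^+}$. Its differential is $\d+v+h$, so it splits as a direct sum over $s$. Write $e_{s,t}$ for $1\in J_{s,t}$ and for its image in $\cQ$, and define
\[
q=\sum_{-g<s<g}e_{s,-\frac12}.
\]

\begin{prop}\label{prop:fiber}
The cycle $q$ has bigrading $(0,0)$, and $\CFK(P_N(K))\simeq\Fib(\cQ,q)$.
\end{prop}

\begin{proof}
We claim that the map $R\to\bX$ given by $1\mapsto q$ is a quasi-isomorphism. The summands $J_{s,-\frac12}$ and $M_{s,-\frac12}$ form a subcomplex
\[
R\longrightarrow R\longleftarrow R\longrightarrow\cdots\longrightarrow R\longleftarrow R,
\]
in which every arrow is the identity. Its homology is freely generated by $q$, and $q$ is homogeneous. The quotient by this subcomplex is a direct sum $\bX_+\oplus\bX_-$, where $\bX_+$ consists of the summands with $t>0$. We show that both parts are acyclic.

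Filter $\bX_+$ by $s+t$, which is lowered by $\Phi^{-K}$ and $\Phi^{-\mu}$. The associated graded complex is a sum of pieces indexed by $(s,t)$. For $s<g-1$, the piece is a square on $E_{s,t},F_{s,t},J_{s,t},M_{s,t}$, in which both maps $\Phi^\mu$ are the identity. For $s=g-\frac12$, it is the cone of $v\colon A_g\otimes R\to R$. All of these pieces are acyclic.

In $\bX_-$, assign the index $(s,t)$ to the summands $E_{s,t}$, $F_{s-1,t}$, $J_{s,t-1}$ and $M_{s-1,t-1}$. The maps $\Phi^K$ and $\Phi^\mu$ raise the sum of the indices. The associated graded pieces are squares in which both maps $\Phi^{-\mu}$ are the identity, and, for $s=-g+\frac12$, cones of $h\colon A_{-g}\otimes R\to R$. These are also acyclic, which proves the claim.

The exact sequence $0\to\bX'\to\bX\to\cQ\to0$ now identifies $\bX'$ with the fiber of the map $R\to\cQ$ sending $1$ to $q$. Since $\bX'$ is knot-like and $\cQ$ is finite dimensional, $q$ must have bigrading $(0,0)$.
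\end{proof}

\section{The knots $S_{N,k}$}

Fix $0<2k<N$. Define $j$ and $n$ by Equation~\eqref{eq:parameters}, and put $m=N+j$ and $K=K_{N,k}$. Note that $1\le j\le k$, so $m>3j$ and $n>0$.

\subsection{The companion}

We have $C=\Hom(\cS(\mathfrak a_m),\cS(\frm^n))$. The augmentation gives a surjective quasi-isomorphism
\[
\pi\colon C\to C'=\Hom(\cS(\mathfrak a_m),\frm^n).
\]
Let $\gamma_i$ and $\rho_i$ be as in Equation~\eqref{eq:torus}. We record an element $f\in C'$ by the Laurent polynomials
\[
\phi_i=f(\ve x_i)/\gamma_i\in\gamma_i^{-1}\frm^n\quad(0\le i<m),\qquad
\psi_i=f(\ve y_i)/\rho_i\in\rho_i^{-1}\frm^n\quad(0<i<m).
\]
In these coordinates, $\d f$ has $\psi_i$-coordinate $\phi_{i-1}+\phi_i$, and its $\phi$-coordinates vanish. If $f$ has Alexander grading $a$, then so do all of its coordinates. Since $\gamma_0$ is a power of $Z$ and $\gamma_{m-1}$ is a power of $W$, we may take
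\[
v=\ev_v(\phi_0),\qquad h=\ev_h(\phi_{m-1}),
\]
precomposed with $\pi$. Exchanging $W$ with $Z$ and reversing the order of the indices gives a symmetry of $C'$. It negates the Alexander grading and exchanges $v$ with $h$.

Our choice of $n$ and $m$ gives
\begin{equation}\label{eq:degrees}
\deg\rho_j=n+2k,\qquad\deg\gamma_{j-1}=n+2k-j,\qquad\deg\gamma_j=n+2k-N.
\end{equation}

\begin{lem}\label{lem:chains}
There are homogeneous elements $y,z,y',z'\in A_0$ such that
\[
\d y=U^kz,\quad v(y)=1,\quad h(y)=0,\qquad\qquad
\d y'=U^kz',\quad v(y')=0,\quad h(y')=1.
\]
\end{lem}

\begin{proof}
We first work in $C'$. We have $\deg\gamma_{i-1}-\deg\gamma_i=m-2i>0$ for $i\leq j$. Together with Equation~\eqref{eq:degrees}, this shows that $\gamma_i\in\frm^n$ for all $i<j$. So we may define $y$ by setting $\phi_0=\dots=\phi_{j-1}=1$, with all other coordinates zero.

Both exponents of $\rho_j$ are at least $k$, and $\deg\rho_j=n+2k$. Hence $U^{-k}\rho_j\in\frm^n$. So we may define $z$ by setting $\psi_j=U^{-k}$, with all other coordinates zero. Then $\d y=U^kz$, $v(y)=1$ and $h(y)=0$. The symmetry of $C'$ gives $y'$ and $z'$.

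Finally, $\pi$ is surjective with acyclic kernel. Lift $z$ to a cycle $\tilde z$ and lift $y$ to some $\tilde y$. Then $\d\tilde y+U^k\tilde z$ is a cycle in $\ker\pi$, so we can make it zero by adding an element of $\ker\pi$ to $\tilde y$. We treat $y'$ and $z'$ in the same way.
\end{proof}

\begin{lem}\label{lem:functionals}
There are $\bF[U]$-linear maps $\kappa,\kappa'\colon A_0\oplus A_1\to\bF[U]$ such that:
\begin{enumerate}
\item $\kappa(WA_1)\subset(U)$ and $\kappa'(ZA_0)\subset(U)$;
\item $\kappa\d\equiv U^kv$ on $A_0$ and $\kappa'\d\equiv U^kh$ on $A_1$, modulo $\frm^N\cap\bF[U]$.
\end{enumerate}
They are homogeneous, of the same degrees as null-homotopies of $U^kv$ and $U^kh$, respectively.
\end{lem}

\begin{proof}
It suffices to define the maps on $C'$ and precompose with $\pi$. Put
\[
\kappa=U^k\sum_{i=1}^{j}\ev_v(\psi_i),\qquad
\kappa'=U^k\sum_{i=m-j}^{m-1}\ev_h(\psi_i).
\]
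A priori these take values in $\bF[U,U^{-1}]$. Consider a Laurent monomial $\mu=W^pZ^{p+a}$ of Alexander grading $a$, so that $\ev_v(\mu)=U^p$.

Suppose that $a\le1$ and that $\mu\rho_i\in\frm^n$ for some $i\le j$. If $i<j$, then $p\ge-\binom{i+1}2>-k$. If $i=j$, then Equation~\eqref{eq:degrees} gives $2p+a+2k\ge0$, so $p\ge-k$. Hence $\kappa$ takes values in $\bF[U]$ in Alexander gradings at most $1$. Since $\kappa(Wf)=U\kappa(f)$, we get $\kappa(WA_1)\subset(U)$.

Next, the sum telescopes to give
\[
\kappa\d=U^kv+U^k\ev_v(\phi_j).
\]
If $a\le0$ and $\mu\gamma_j\in\frm^n$, then Equation~\eqref{eq:degrees} gives $2(p+k)\ge N$, so $U^{p+k}\in\frm^N$. Hence $\kappa\d\equiv U^kv$ in Alexander gradings at most $0$.

By symmetry, $\kappa'$ takes values in $\bF[U]$ in Alexander gradings at least $-1$, and $\kappa'\d\equiv U^kh$ in Alexander gradings at least $0$. Also $\kappa'(Zf)=U\kappa'(f)$. This gives the remaining claims.
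\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Put $Q=R/\frm^N=R/I_0$, shifted as in Equation~\eqref{eq:Xfib}. By Proposition~\ref{prop:fiber} and Lemmas~\ref{lem:fib} and~\ref{lem:X}, it suffices to construct grading preserving chain maps
\[
\alpha\colon\cQ\to Q\quad\text{and}\quad\beta\colon Q\to\cQ
\]
such that $\alpha(q)=U^k$ and $\beta(U^k)$ is homologous to $q$.

\smallskip
\emph{The map $\alpha$.} Let $\alpha$ be multiplication by $U^k$ on $\bar J_{\frac12,-\frac12}=R/I_0$. Let it be $\kappa\otimes1$ on $\bar E_{\frac12,-\frac12}$ and $\kappa'\otimes1$ on $\bar E_{\frac12,\frac12}$. Let it vanish on all other summands. By Equation~\eqref{eq:Eprime},
\[
\bar E_{\frac12,-\frac12}=\frac{A_0\otimes R}{A_0\otimes I_0+WA_1\otimes I_{-1}},\qquad
\bar E_{\frac12,\frac12}=\frac{A_1\otimes R}{A_1\otimes I_0+ZA_0\otimes I_1}.
\]
Since $UI_{\pm1}\subset I_0$, Lemma~\ref{lem:functionals}(1) shows that $\alpha$ is well defined.

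The only components of the differential which enter the three summands supporting $\alpha$ are the internal differentials and the two maps
\[
v\colon\bar E_{\frac12,-\frac12}\to\bar J_{\frac12,-\frac12},\qquad
h\colon\bar E_{\frac12,\frac12}\to\bar J_{\frac12,-\frac12}.
\]
Hence $\alpha\d=0$ by Lemma~\ref{lem:functionals}(2). The map $\alpha$ preserves gradings by the last assertion of that lemma, and $\alpha(q)=U^k$.

\smallskip
\emph{The map $\beta$.} For each $s$ with $-g<s<g$, define
\[
\begin{aligned}
y_s&=Z^{s^-}y\otimes1,&z_s&=Z^{s^-}z\otimes1&&\text{in }\bar E_{s,-\frac12},&&\text{if }s>0,\\
y_s&=W^{-s^+}y'\otimes1,&z_s&=W^{-s^+}z'\otimes1&&\text{in }\bar E_{s,\frac12},&&\text{if }s<0.
\end{aligned}
\]
By Lemma~\ref{lem:chains} and Equation~\eqref{eq:vh}, we have in $\cQ$
\begin{equation}\label{eq:boundary}
\d y_s=e_{s,-\frac12}+U^kz_s.
\end{equation}
Multiplication by $U$ is injective on $A_0$ and on $\bF[U]$. Therefore $z$ and $z'$ are cycles on which $v$ and $h$ vanish, and so each $z_s$ is a cycle in $\cQ$. It is annihilated by $I_0$, by Equation~\eqref{eq:Eprime}. Thus $\beta(1)=\sum_sz_s$ defines a chain map $R/I_0\to\cQ$. The $y_s$ are homogeneous, so Equation~\eqref{eq:boundary} shows that $\beta$ preserves gradings. Summing Equation~\eqref{eq:boundary} over $s$ shows that $\beta(U^k)$ is homologous to $q$. \qed

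\section{Realizing $\Upsilon$}

Write $u_{N,k}=\Upsilon_{S_{N,k}}$. By Theorem~\ref{thm:main}, this function vanishes near $0$. Its only singularity in $(0,1)$ is at $2k/N$, where the slope jumps by $-N$.

\begin{proof}[Proof of Theorem~\ref{thm:independence}]
The function $f_0=f-\Upsilon_K$ is admissible and vanishes near $0$. Let $t_1,\dots,t_p$ be its singularities in $(0,1)$, and put
\[
N_i=|\Delta f_0'(t_i)|,\qquad k_i=t_iN_i/2.
\]
By admissibility these are integers, and $0<2k_i<N_i$. For suitable signs, $f_0$ and $\sum_i\pm u_{N_i,k_i}$ have the same singularities in $(0,1)$ with the same jumps. Both functions vanish near $0$ and are symmetric, so they are equal.

Since $u_{aN,ak}=a\,u_{N,k}$ for $a\ge1$, the knot
\[
S_i=S_{(r+1)N_i,(r+1)k_i}\,\#\,{-S_{rN_i,rk_i}}
\]
has Upsilon invariant $u_{N_i,k_i}$. By Theorem~\ref{thm:main}, it is locally trivial modulo $U^r$ and has Alexander polynomial $1$. In particular it is topologically slice \cite{FQ}. The knot $K'=K\#(\pm S_1)\#\cdots\#(\pm S_p)$ has the required properties.
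\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upsilon}]
Admissibility is necessary by \cite{OSS}. The positive Whitehead double of $T_{2,3}$ has $\tau=1$ and Alexander polynomial $1$ \cite{Hedden}. Given an admissible function $f$, apply Theorem~\ref{thm:independence} to the multiple $K$ of this knot with $\tau(K)=-f'(0)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:summand}]
Consider the pairs $(N,k)$ with $0<2k<N$ and $\gcd(N,k)=1$. By admissibility,
\[
\xi_{N,k}(K)=-\tfrac1N\,\Delta\Upsilon_K'(2k/N)
\]
is an integer, and it vanishes for all but finitely many pairs. So the $\xi_{N,k}$ define a homomorphism from the concordance group to $\bigoplus_{(N,k)}\Z$. It sends the knots $S_{N,k}$ to the standard basis. These knots therefore freely generate a direct summand on which $\Upsilon$ is injective. Every element of this summand is topologically slice and locally trivial modulo $U$, and so has $\veps=0$.
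\end{proof}

\section{Realizing $V_i$}

Fix a sequence $(a_i)$ as in Theorem~\ref{thm:V}, and choose $\nu$ with $a_\nu=0$.

\subsection{Sums of torus knots}

Let $K_+$ be a connected sum of positive torus knots, and let $I(K_+)$ be the product of their ideals. The product of the augmentations is a local map $\CFK(K_+)\to I(K_+)$. It is surjective on homology, because every element of homological degree $0$ is a cycle. Hence $V_i(K_+)$ is the least $d$ with $U^dZ^i\in I(K_+)$; compare \cite{BL}. A monomial $\gamma$ divides $U^dZ^i$ exactly when $2d+i\ge\deg\gamma+|A(\gamma)-i|$. Therefore
\begin{equation}\label{eq:Vformula}
2V_i(K_+)+i=\min_\gamma\big(\deg\gamma+|A(\gamma)-i|\big),
\end{equation}
where $\gamma$ runs over any set of monomial generators of $I(K_+)$.

\begin{prop}\label{prop:window}
There is a connected sum $K_+$ of positive torus knots and an integer $c\ge1$ such that $V_i(K_+)=c+a_i$ for $0\le i\le\nu$.
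\end{prop}

\begin{proof}
Put $\delta_l=2a_l+l$ for $0\le l\le\nu$, so that $|\delta_{l+1}-\delta_l|=1$. Fix an integer $b>\max_l\delta_l$. Consider an index set $\{*\}\sqcup B_0\sqcup\dots\sqcup B_\nu$ with $|B_l|=b+\delta_l$. Let $\Gamma$ be the set of integer vectors $x$ on this index set such that $x_*$ is odd and all other coordinates are even. Let $\ve u_l\in\Gamma$ be the vector equal to $-1$ at $*$, to $2$ on $B_l$, and to $0$ elsewhere. Let $\Lambda$ be the rational span of the $\ve u_l$.

An element of $\Gamma\cap\Lambda$ has the form $x=\sum\lambda_l\ve u_l$, where the $\lambda_l$ are integers with odd sum. Its squared norm is $(\sum\lambda_l)^2+4\sum\lambda_l^2(b+\delta_l)$. Hence the only elements of $\Gamma\cap\Lambda$ with $|x|^2\le8b$ are the vectors $\pm\ve u_l$.

We claim that there is an integer vector $\ve n=(n_\iota)$ with the following properties:
\begin{enumerate}
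\item $n_*$ is even, all other coordinates are odd, and all coordinates are at least $3$;
\item $\ve n\cdot\ve u_l=2l$ for $0\le l\le\nu$;
\item $|\ve n\cdot x|\ge4b+2\nu$ for each $x\in\Gamma\setminus\Lambda$ with $|x|^2\le8b$.
\end{enumerate}
Let $\ve n^0$ equal $2b$ at $*$, equal $1-2a_l$ at one index of each $B_l$, and equal $1$ elsewhere. This vector has the right parities and satisfies (2). The subspace $\Lambda^\perp$ contains a vector with positive coordinates, namely the one equal to $2$ at $*$ and to $1/|B_l|$ on $B_l$. Each of the finitely many vectors $x$ in (3) defines a nonzero functional on $\Lambda^\perp$. So there is an integer vector $\ve w\in\Lambda^\perp$ with positive coordinates which is orthogonal to none of them. Then $\ve n=\ve n^0+2p\ve w$ satisfies (1)--(3) for all large integers $p$.

Let $K_+=\#_\iota\,T_{n_\iota,n_\iota+1}$. In Equation~\eqref{eq:torus}, put $x=m-1-2i$. Then $\gamma_i$ has Alexander grading $mx/2$ and degree $(m^2-1+x^2)/4$. It follows that $I(K_+)$ is generated by monomials $\gamma_x$, indexed by the $x\in\Gamma$ with $|x_\iota|<n_\iota$ for all $\iota$, where
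\[
A(\gamma_x)=\frac{\ve n\cdot x}2,\qquad
\deg\gamma_x=2c-b+\frac{|x|^2-1}4,\qquad
2c:=b+\frac14+\sum_\iota\frac{n_\iota^2-1}4.
\]
The monomial $\gamma_{\pm\ve u_l}$ has Alexander grading $\pm l$ and degree $2c+\delta_l$. The degree and Alexander grading of a monomial have the same parity, so $c$ is a positive integer.

Now let $0\le i\le\nu$, and consider the terms of Equation~\eqref{eq:Vformula}. The term for $x=\pm\ve u_l$ is
\[
2c+\delta_l+|{\pm l}-i|\ge2c+\delta_i,
\]
with equality for $x=\ve u_i$. If $|x|^2>8b$, the term is at least $\deg\gamma_x\ge2c+b$. Every remaining $x$ is covered by (3), so its term is at least $(2c-b)+(2b+\nu)-\nu=2c+b$. Since $b>\delta_i$, the minimum is $2c+\delta_i$. Thus $V_i(K_+)=c+a_i$.
\end{proof}

\subsection{Removing the constant}

\begin{lem}\label{lem:cutter}
Let $c\ge1$ and $N>2c$, and put $G=P_N(T_{2,4c+1})$. Then $V_0(G)\le c$, and there is a local map $\CFK(G)\to\frm^N+(U^c)$.
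\end{lem}

\begin{proof}
We apply Proposition~\ref{prop:fiber} with $C=\cS(\frm^{2c})$, taking $v$ and $h$ to factor through the augmentation. Then $v(A_0)$ and $h(A_1)$ lie in $(U^c)$. Hence the projection of $\bar J_{\frac12,-\frac12}$ onto $R/(\frm^N+(U^c))$, extended by zero, is a chain map on $\cQ$. It sends $q$ to $1$, so Lemma~\ref{lem:fib}(1) gives the local map.

By Lemma~\ref{lem:fib}(2), it remains to show that each $U^ce_{s,-\frac12}$ is a boundary in $\cQ$. Let $y\in A_0$ be the generator of $C$ whose augmentation is $U^c$. If $s>0$ and $t<0$, then $Z^{s^-}y\otimes1\in\bar E_{s,t}$ has boundary
\[
U^ce_{s,t}+U^{c+s^-}e_{s,t-1}.
\]
So $U^ce_{s,-\frac12}$ is homologous to a multiple of $e_{s,-N-\frac12}$, which lies in $R/I_{-N}=0$. If $s<0$, we use the elements $W^{-s^+}y\otimes1\in\bar E_{s,t}$ with $t>0$ in the same way, ending in $R/I_N=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:V}]
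Take $K_+$ and $c$ from Proposition~\ref{prop:window}. The kernel of the surjection $H_*(\CFK(K_+))\to I(K_+)$ is torsion, and hence finite dimensional. Choose $N>2c$ so large that $\frm^N\subset I(K_+)$, and that this kernel vanishes in the bigrading of every monomial of degree at least $N$. Let $G$ be as in Lemma~\ref{lem:cutter}, and put $K=K_+\#{-G}$. It suffices to show that $V_i(K)=a_i$ for $0\le i\le\nu$, since then $V_i(K)=0$ for all $i\ge\nu$.

The knot $K\#G$ is concordant to $K_+$, and a tensor product of non-torsion cycles is non-torsion. Hence
\[
c+a_i=V_i(K_+)\le V_i(K)+V_0(G)\le V_i(K)+c,
\]
so $V_i(K)\ge a_i$.

For the reverse inequality, put $\mu=U^{a_i}Z^i$ and $I=\frm^N+(U^c)$. Since $V_i(K_+)=c+a_i$, we have $\mu I\subset I(K_+)$. We lift multiplication by $\mu$ to a homogeneous chain map $F\colon\cS(I)\to\CFK(K_+)$. Send each generator $\ve x_l$ to a homogeneous cycle whose image in $I(K_+)$ is $\mu\gamma_l$. Then $F(\d\ve y_l)$ is a cycle with image zero, and it has the bigrading of $\mu\rho_l$. All but one of the minimal generators of $I$ have degree $N$, so $\deg\rho_l\ge N$. By our choice of $N$, the cycle $F(\d\ve y_l)$ is a boundary, and we use this to define $F(\ve y_l)$.

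Compose $F$ with the local map $\CFK(G)\to\cS(I)$ from Lemma~\ref{lem:cutter}. The result is a non-torsion cycle in
\[
\Hom(\CFK(G),\CFK(K_+))\simeq\CFK(K)
\]
with the bigrading of $\mu$. Thus $V_i(K)\le a_i$.
\end{proof}

\section{An example}

The smallest case of Theorem~\ref{thm:main} is $(N,k)=(3,1)$. Here $j=1$, $m=4$ and $n=5$, so
\[
S_{3,1}=P_3(T_{2,11}\,\#\,{-T_{4,5}}).
\]
The ideal of $T_{4,5}$ is $(Z^6,WZ^3,W^3Z,W^6)$, and $\rho_1=WZ^6$. The chain $y$ of Lemma~\ref{lem:chains} sends $\ve x_0$ to $Z^6$ and the other generators to zero. Its boundary is divisible by $U$ because $\rho_1/U=Z^5$ lies in $\frm^5$. This makes $q$ divisible by $U$. On the other hand, $\gamma_1=WZ^3$ does not lie in $\frm^5$, and in Lemma~\ref{lem:functionals} this is what prevents $q$ from vanishing.

The knot $S_{3,1}$ is topologically slice. Its distinguished immersed curve is that of the unknot, so $\tau$, $\veps$ and all $\varphi_j$ vanish. Nevertheless, Lemma~\ref{lem:X} gives
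\[
\Upsilon_{S_{3,1}}(t)=\begin{cases}0&0\le t\le\frac23,\\ 2-3t&\frac23\le t\le1,\end{cases}
\qquad\qquad V_0(S_{3,1})=1.
\]
More generally, Lemma~\ref{lem:X} shows that $S_{N,k}$ has the same $V_i$ as $T_{2,2(N-2k)+1}$. So the positive surgeries on these two knots have the same $d$-invariants, although $S_{N,k}$ is locally trivial modulo $U^k$.

\begin{thebibliography}{DHST21}

\bibitem[BL14]{BL} M.~Borodzik and C.~Livingston, \emph{Heegaard Floer homology and rational cuspidal curves}, Forum Math. Sigma \textbf{2} (2014).

\bibitem[CH23]{CH} W.~Chen and J.~Hanselman, \emph{Satellite knots and immersed Heegaard Floer homology}, arXiv:2309.12297.

\bibitem[CZZ24]{CZZ} D.~Chen, I.~Zemke and H.~Zhou, \emph{L-space satellite operators and knot Floer homology}, arXiv:2412.05755.

\bibitem[CZZ25]{CZZApp} D.~Chen, I.~Zemke and H.~Zhou, \emph{Applications of the L-space satellite formula}, arXiv:2509.20288.

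\bibitem[DHST21]{DHST} I.~Dai, J.~Hom, M.~Stoffregen and L.~Truong, \emph{More concordance homomorphisms from knot Floer homology}, Geom. Topol. \textbf{25} (2021).

\bibitem[FPR19]{FPR} P.~Feller, J.~Park and A.~Ray, \emph{On the Upsilon invariant and satellite knots}, Math. Z. \textbf{292} (2019).

\bibitem[FQ90]{FQ} M.~Freedman and F.~Quinn, \emph{Topology of 4-manifolds}, Princeton University Press, 1990.

\bibitem[GN15]{GN} E.~Gorsky and A.~N\'emethi, \emph{Lattice and Heegaard Floer homologies of algebraic links}, Int. Math. Res. Not. (2015).

\bibitem[HRW24]{HRW} J.~Hanselman, J.~Rasmussen and L.~Watson, \emph{Bordered Floer homology for manifolds with torus boundary via immersed curves}, J. Amer. Math. Soc. \textbf{37} (2024).

\bibitem[HW23]{HW} J.~Hanselman and L.~Watson, \emph{Cabling in terms of immersed curves}, Geom. Topol. \textbf{27} (2023).

\bibitem[Hed07]{Hedden} M.~Hedden, \emph{Knot Floer homology of Whitehead doubles}, Geom. Topol. \textbf{11} (2007).

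\bibitem[Hom14]{HomEps} J.~Hom, \emph{Bordered Heegaard Floer homology and the tau-invariant of cable knots}, J. Topol. \textbf{7} (2014).

\bibitem[Hom16]{HomNote} J.~Hom, \emph{A note on the concordance invariants epsilon and upsilon}, Proc. Amer. Math. Soc. \textbf{144} (2016).

\bibitem[Hom17]{HomSurvey} J.~Hom, \emph{A survey on Heegaard Floer homology and concordance}, J. Knot Theory Ramifications \textbf{26} (2017).

\bibitem[HWu16]{HomWu} J.~Hom and Z.~Wu, \emph{Four-ball genus bounds and a refinement of the Ozsv\'ath--Szab\'o tau invariant}, J. Symplectic Geom. \textbf{14} (2016).

\bibitem[Liu17]{LiuY} Y.~Liu, \emph{L-space surgeries on links}, Quantum Topol. \textbf{8} (2017).

\bibitem[Liu19]{LiuB} B.~Liu, \emph{Four-genera of links and Heegaard Floer homology}, Algebr. Geom. Topol. \textbf{19} (2019).

\bibitem[NW15]{NiWu} Y.~Ni and Z.~Wu, \emph{Cosmetic surgeries on knots in $S^3$}, J. Reine Angew. Math. \textbf{706} (2015).

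\bibitem[OSS17]{OSS} P.~Ozsv\'ath, A.~Stipsicz and Z.~Szab\'o, \emph{Concordance homomorphisms from knot Floer homology}, Adv. Math. \textbf{315} (2017).

\bibitem[OS03]{OSTau} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Knot Floer homology and the four-ball genus}, Geom. Topol. \textbf{7} (2003).

\bibitem[OS04]{OSKnots} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and knot invariants}, Adv. Math. \textbf{186} (2004).

\bibitem[OS05]{OSLens} P.~Ozsv\'ath and Z.~Szab\'o, \emph{On knot Floer homology and lens space surgeries}, Topology \textbf{44} (2005).

\bibitem[Ras03]{Ras} J.~Rasmussen, \emph{Floer homology and knot complements}, Ph.D. thesis, Harvard University, 2003.

\end{thebibliography}

\end{document}
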